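\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\rgc}{\mathrm{R}\Gamma_c}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title{A direct proof that the Deligne--Lusztig varieties $\X_{n,d}$\\ have torsion-free cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
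\maketitle

\begin{abstract}
Ghazizadeh proved that the Deligne--Lusztig variety $\X_{n,d}$ for $\GL_n(q)$ has torsion-free cohomology over $\Zl$ when the order $m$ of $q$ modulo $\ell$ exceeds $d$, $n-d+1$ and $6$. We give a short geometric proof which needs only $m>d$. It uses neither modular representation theory nor the known cohomology over $\Ql$. We then recover the description of the cohomology lattices and the partial-tilting property.
\end{abstract}

\tableofcontents

\section{Introduction}

The ordinary representations of a finite reductive group are constructed from the cohomology of Deligne--Lusztig varieties \cite{DL}. For modular representations one needs this cohomology over $\Zl$ and $\F_\ell$, together with the complex that computes it. The geometric form of Brou\'e's abelian defect group conjecture \cite{Br} predicts that, for suitable varieties, this complex induces a derived equivalence between a block and its Brauer correspondent. In particular it should be partial-tilting.

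The varieties attached to the unipotent blocks of $\GL_n(q)$ are built from the varieties $\X_{n,d}$, $1\le d\le n$, of \cite{DM2,Du1}. Their cohomology over $\Ql$ was found by Lusztig \cite{Lu} for $d=n$ and by Digne and Michel \cite{DM1} for $d=n-1$. Dudas \cite{Du1} reduced the general case to the full twist, which was treated in \cite{BDR}.

Let $\ell\nmid q$ be a prime and let $m$ be the order of $q$ in $\F_\ell^\times$. (In \cite{Gh}, where $\ell$ is assumed large, this is written $\ell\mid\Phi_m(q)$.) Ghazizadeh \cite{Gh} proved that $\h_c^\bullet(\X_{n,d},\Zl)$ is torsion-free if $m>\max(d,\,n-d+1,\,6)$. We prove the following stronger statement (see \ref{main}).

\begin{mthm}
If $m>d$, then $\h_c^\bullet(\X_{n,d},\Zl)$ is torsion-free.
\end{mthm}

The proof in \cite{Gh} is an induction on $n$ by Harish-Chandra restriction. Its base case needs a mod $\ell$ version of \cite{BDR}. Its inductive step uses the cohomology over $\Ql$, the position of cuspidal composition factors, Brauer trees, and Quillen's computation of the cohomology of $\GL_n(q)$.

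Our proof needs none of these. Up to a universal homeomorphism, $\X_{n,d}$ is a difference $Y_d\setminus Y_{d+1}$, where $Y_e$ is an affine bundle over the complement of a subspace arrangement in $\PP^{n-1}$. It is therefore enough to show that restriction from $Y_d$ to $Y_{d+1}$ has maximal rank in each degree. The main point is that a certain hypersurface, which contains the cohomology of $\X_{n,d}$, is given by a linear equation once it is divided by a suitable subgroup of $\GL_n(q)$. Apart from the formalism of \'etale cohomology, we quote only the shellability of the lattice of subspaces and the definition of the Dickson invariants.

The other two theorems of \cite{Gh} follow quickly, again under weaker hypotheses (see \ref{lattices} and \ref{tilting}). Only this part uses the cohomology over $\Ql$ and a Brauer tree.

\begin{mthm}
If $m>d$ and $m>n-d$, then the non-zero groups $\h_c^i(\X_{n,d},\Zl)$ are the lattices $\nabla_{\Zl}(\lambda)$ of \cite{Gh}, for the partitions $\lambda$ listed in \eqref{char0}, and $\rgc(\X_{n,d},\F_\ell)$ is partial-tilting.
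\end{mthm}

Several ingredients have earlier sources. The model of $\X_{n,d}$ extends that of the Coxeter variety in \cite[\S2.2]{DL}, whose relation with Dickson invariants appears in \cite{TY}. Lemma \ref{arr} is a standard computation of the kind found in \cite{SS,BE,Or}, and Lemma \ref{quot} is a variant of the invariant theory of parabolic subgroups \cite{KM}. Taking quotients by finite subgroups and separating eigenvalues of Frobenius are methods of \cite{Lu}, also used in \cite{Du1,Gh}. Proposition \ref{rank} is modelled on the rank theorems for incidence matrices of subspaces \cite{Ka,FY}.

Recently Eteve \cite{Et} proved self-orthogonality of the cohomology complex, with integral and modular coefficients, for suitably chosen non-extendable periodic elements in all types. His proof works in the free monodromic Hecke category. His result overlaps with \ref{tilting} and is not used here.

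\section{Preliminaries}

Let $V=\overline{\F}_q^{\,n}$ and $G=\GL_n(q)$. All varieties and morphisms below are defined over $\F_q$, and $F$ denotes the Frobenius endomorphism. A subspace of $V$ is \emph{rational} if it is $F$-stable. In Sections 2 and 3, cohomology has coefficients in a field $k\in\{\F_\ell,\Ql\}$ unless others are shown. The twist $(-s)$ multiplies the action of $F$ by $q^s$.

\subsection{Some \'etale cohomology}

Besides Poincar\'e duality and the open-closed exact sequence, we use three standard facts (see \cite[Chapter VI]{Mi}).

\begin{itemize}
\item[(E1)] Let $E\to Z$ be an \emph{affine bundle} of rank $s$, that is, a locally trivial fibration with fibre $\A^s$. Then $\h^i(Z)\simeq\h^i(E)$ and $\h_c^{i+2s}(E)\simeq\h_c^i(Z)(-s)$, compatibly with restriction to closed subvarieties of $Z$.
\item[(E2)] A smooth divisor $Z$ in a smooth variety $Y$ gives a Gysin sequence
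\[
\cdots\to\h^{i-2}(Z)(-1)\to\h^i(Y)\to\h^i(Y\setminus Z)\to\cdots
\]
whose first map sends $\alpha|_Z$ to $\alpha\cup[Z]$. It is functorial for morphisms of such pairs $f:(Y,Z)\to(Y',Z')$ with $f^{-1}(Z')=Z$ as schemes.
\item[(E3)] Let a finite group $\Gamma$ of order prime to $\ell$ act on $Z$. If $\pi:Z\to Z'$ is a finite surjective morphism whose fibres are the $\Gamma$-orbits, then $\h_c^i(Z')\simeq\h_c^i(Z)^\Gamma$. Indeed $k\to(\pi_*k)^\Gamma$ is an isomorphism on stalks.
\end{itemize}

\subsection{Arrangements of rational subspaces}

For $1\le i\le j<n$, let $\Delta[i,j]$ be the simplicial complex of chains of rational subspaces of $V$ with dimensions in $[i,j]$. It is shellable, hence homotopy equivalent to a wedge of spheres of dimension $j-i$ \cite[\S\S3--4]{Bj}. Put
\[
T[i,j]=\widetilde{\h}^{j-i}(\Delta[i,j],k).
\]
Its dimension does not depend on $k$, and taking annihilators gives $\dim T[i,j]=\dim T[n-j,n-i]$. As a top cohomology group, it is a quotient of the permutation module on the rational flags $W_i\subset W_{i+1}\subset\dots\subset W_j$ with $\dim W_s=s$. These flags form a single $G$-orbit.

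The \emph{rank} $\rk v$ of $v\in V$ is the dimension of the $\F_q$-span of its coordinates. It is also the dimension of the smallest rational subspace containing $v$, and the largest $e$ such that $v,Fv,\dots,F^{e-1}v$ are linearly independent. Put
\[
\widehat U_e(V)=\{v\in V\mid \rk v\ge e\},\qquad U_e=\{[v]\in\PP(V)\mid\rk v\ge e\}.
\]

\begin{lemma}\label{arr}
Let $1\le e\le n$.
\begin{enumerate}
\item[(i)] $\h_c^i(U_e)=0$ for $i<e-1$, and $\h_c^{e-1+t}(U_e)\simeq T[t+1,e-1](-t)$ for $0\le t\le e-2$.
\item[(ii)] $\h_c^i(U_e)\simeq\h^i(\PP(V))$ for $i\ge 2e-2$. Dually, restriction $\h^i(\PP(V))\to\h^i(U_e)$ is bijective for $i\le 2(n-e)$.
\item[(iii)] $F$ acts trivially on $\h_c^e(\widehat U_e(V))$. This also holds for $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define sheaves on $\PP(V)$ by $\mathcal C^0=k$ and $\mathcal C^s=\bigoplus k_{\PP(W_1)}$, the sum being over the chains $W_1\subsetneq\dots\subsetneq W_s$ of non-zero rational subspaces of dimension $<e$. They form a complex under the simplicial coboundary. Its stalk at $[v]$ is the augmented cochain complex of the poset of those subspaces which contain $v$. This poset is empty if $[v]\in U_e$ and has a least element otherwise. So $\mathcal C^\bullet$ resolves the extension by zero of $k_{U_e}$.

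In the resulting spectral sequence $E_1^{s,j}=\h^j(\PP(V),\mathcal C^s)\Rightarrow\h_c^{s+j}(U_e)$, only the rows $j=2t$ with $0\le t<n$ are non-zero. For $t\le e-2$, this row is the augmented cochain complex of $\Delta[t+1,e-1]$ twisted by $(-t)$, and its cohomology lies in total degree $e-1+t$. For $t\ge e-1$, it is $k(-t)$ in total degree $2t$. These degrees increase strictly with $t$. The higher differentials lower $t$ and raise the total degree, so they vanish.

(ii) The complement of $U_e$ has dimension at most $e-2$.

(iii) The case $e=0$ is clear. For $e\ge1$, the group $\h_c^i(U_e)$ vanishes for $i<e-1$, so the Leray spectral sequence of the $\Gm$-torsor $\widehat U_e(V)\to U_e$ gives $\h_c^e(\widehat U_e(V))\simeq\h_c^{e-1}(U_e)$. Now apply (i), or (ii) if $e=1$.
\end{proof}

\subsection{Dickson invariants}

The Dickson invariants $D_i$ \cite{Di} are the coefficients of the $\F_q$-linear polynomial
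\[
P_v(\tau)=\prod_{\alpha\in\F_q^n}(\tau-\alpha\cdot v)=\sum_{i=0}^nD_i(v)\,\tau^{q^i}.
\]
Thus $D_i$ is $G$-invariant and homogeneous of degree $q^n-q^i$, and $D_n=1$. The roots of $P_v$ form the $\F_q$-span of the coordinates of $v$, and each has multiplicity $q^{n-\rk v}$. Hence
\begin{equation}\label{dickson}
\sum_{i=0}^nD_i(v)F^iv=0,\qquad\qquad \rk v\ge e\iff(D_0(v),\dots,D_{n-e}(v))\ne0 .
\end{equation}
We use the same notation for vectors of any length.

Fix $r$ and write $v=(z,y)\in\A^r\times\A^{n-r}$. Let $Q_r\subset G$ be the group of maps $(z,y)\mapsto(gz+g'y,\,y)$ with $g\in\GL_r(q)$ and $g'$ any matrix over $\F_q$. It has order $q^{r(n-r)}|\GL_r(q)|$, and it stabilises every subspace containing $\A^r\times0$. Put $z'=(P_y(z_1),\dots,P_y(z_r))$ and $u_i=D_i(z')$. Since $P_y$ is $\F_q$-linear,
\[
P_v(\tau)=\prod_{\alpha\in\F_q^r}P_y(\tau-\alpha\cdot z)=P_{z'}(P_y(\tau)),
\]
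that is,
\begin{equation}\label{product}
D_s(v)=\sum_{i+j=s}u_i\,D_j(y)^{q^i}.
\end{equation}

\begin{lemma}\label{quot}
The morphism $V\to\A^r\times\A^{n-r}$, $v\mapsto(u_0,\dots,u_{r-1},y)$, is finite and surjective, and its fibres are the $Q_r$-orbits.
\end{lemma}

\begin{proof}
It is $Q_r$-invariant because $Q_r$ acts on $z'$ through $\GL_r(q)$. Each $z_i$ is a root of the monic polynomial $P_v$, whose coefficients are polynomials in $(u,y)$. So the morphism is finite, and it is surjective by dimension. Finally, $(u,y)$ determines $P_v$, and hence the $\F_q$-span of the $z_i$ modulo the span of the $y_j$. Two spanning $r$-tuples of an $\F_q$-vector space differ by an element of $\GL_r(q)$, so each fibre is one orbit.
\end{proof}

\section{Cohomology of the Deligne--Lusztig variety $\X_{n,d}$}

\subsection{The variety $\X_{n,d}$}\label{model}

Let $1\le d\le n$, $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$. By definition \cite{Du1,Gh}, $\X_{n,d}$ is the parabolic Deligne--Lusztig variety $\X(\mathbf J,\mathbf wF)$ of \cite{DM2}, where
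\[
\mathbf w=\mathbf s_1\mathbf s_2\cdots\mathbf s_{n-1-b}\;\mathbf s_{n-1}\mathbf s_{n-2}\cdots\mathbf s_a,
\qquad \mathbf J=\{\mathbf s_i\mid a<i<n-b\}.
\]
We first translate this into linear algebra.

\begin{lemma}\label{pairs}
$\X_{n,d}$ is the variety of pairs $(L,H)$, with $L$ a line and $H$ a hyperplane in $V$, such that $F^iL\subset H$ for $-b<i<a$ and $F^iL\not\subset H$ for $i=-b$ and $i=a$.
\end{lemma}

\begin{proof}
If $d=1$, then $\mathbf w$ is the product of the reduced words $\mathbf s_1\cdots\mathbf s_{n-1}$ and $\mathbf s_{n-1}\cdots\mathbf s_1$. Each describes a line and a hyperplane in general position. So $\X_{n,1}$ consists of the sequences $(L,H,FL)$ with $L\not\subset H$ and $FL\not\subset H$.

If $d\ge2$, then $\mathbf w$ is the reduced lift of the $d$-cycle $(1,\dots,a,n,n-1,\dots,n-b+1)$. So $\X_{n,d}$ consists of the flags $(V_i)$, $i\in[1,a]\cup[n-b,n-1]$, for which there is a basis with $V_i=\langle e_1,\dots,e_i\rangle$ and
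\begin{equation}\label{position}
FV_i=\begin{cases}
\langle e_2,\dots,e_{i+1}\rangle& i<a,\\
\langle e_2,\dots,e_i,e_n\rangle& i=a,\ n-b,\\
\langle e_1,\dots,e_{i-1},e_n\rangle& i>n-b.
\end{cases}
\end{equation}
Put $L=V_1$ and $H=V_{n-1}$. The first and last cases give
\begin{equation}\label{flag}
V_i=L+\dots+F^{i-1}L\quad(i\le a),\qquad V_{n-j}=H\cap\dots\cap F^{j-1}H\quad(j\le b).
\end{equation}
The relations $V_a\subset V_{n-b}$, $FV_a\not\subset H$ and $L\not\subset FV_{n-b}$ then give the stated conditions.

Conversely, assume these conditions. The sum of the $F^iL$ with $-b<i<a$ is not $F$-stable, so $L$ has rank at least $d$. Likewise an equation of $H$ has rank at least $d$. Hence \eqref{flag} defines a flag of the right type, depending algebraically on $(L,H)$. Choose generators $e_i$ of $F^{i-1}L$ for $i\le a$, and $e_n$ of $F^aL$. Extend $e_2,\dots,e_a$ to a basis $e_2,\dots,e_{n-b}$ of $H\cap\dots\cap F^bH$, and take $e_i\in V_i\setminus V_{i-1}$ for $n-b<i<n$. This basis satisfies \eqref{position}.
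\end{proof}

The map $(L,H)\mapsto(L,FH)$ is a universal homeomorphism which commutes with $G$ and $F$, and it raises by one all the exponents $i$ in conditions of this kind. We may therefore shift the exponents without changing cohomology complexes or restriction maps.

From now on put
\[
c=n-d,\qquad N=2n-d-1 .
\]
For $e\ge1$, let
\[
Y_e=\{(v,\phi)\in V\times V^*\mid \phi(F^nv)=-1,\ \ \phi(F^iv)=0\text{ for }n-e<i<n\}/\Gm ,
\]
where $\theta\in\Gm$ acts by $(\theta v,\theta^{-q^n}\phi)$. We view a point of $Y_e$ as the pair $(L,H)=([v],\ker\phi)$. The $e$ linear equations on $\phi$ are solvable exactly when $\rk v\ge e$, and they are then independent. So $Y_{n+1}$ is empty, and for $e\le n$
\begin{center}
$Y_e\to U_e$ is an affine bundle of rank $n-e$.
\end{center}
In particular $Y_d$ is smooth of dimension $N$, and $Y_{d+1}$ is the smooth divisor cut out in it by $\phi(F^cv)=0$. By Lemma \ref{pairs}, with the exponents shifted by $n-a$, we may replace $\X_{n,d}$ by
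\[
X=Y_d\setminus Y_{d+1}.
\]

\subsection{Cohomology of $\X_{n,d}$ over $\Zl$}

Throughout this subsection we assume $m>d$, which means that $\ell\nmid|\GL_d(q)|$. In particular $q-1$ and $q^d-1$ are non-zero in $k$.

\subsubsection{Statement of the main result}

\begin{thm}\label{main}
If $m>d$, then $\h_c^i(\X_{n,d},\Zl)$ is torsion-free for every $i$.
\end{thm}

For $x\in\mathbb Z$, consider the restriction map
\[
g_x:\ A_x=\h_c^{N+x-1}(Y_d)\longrightarrow B_x=\h_c^{N+x-1}(Y_{d+1}).
\]
The open-closed sequence gives exact sequences, compatible with $G$ and $F$,
\begin{equation}\label{ses}
0\to\coker g_x\to\h_c^{N+x}(X)\to\ker g_{x+1}\to0 .
\end{equation}

\begin{prop}\label{rank}
Each $g_x$ is injective or surjective.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By (E1) and Lemma \ref{arr}, the dimensions of $A_x$ and $B_x$ are the same for $k=\F_\ell$ and $k=\Ql$. By the proposition and \eqref{ses}, so are the Betti numbers of $X$. The universal coefficient theorem then excludes torsion.
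\end{proof}

It remains to prove the proposition. If $d=n$, then $B_x=0$, so we assume $c\ge1$.

\subsubsection{An auxiliary hypersurface}

\begin{lemma}\label{hyper}
There is an embedding $\h_c^\bullet(X)\hookrightarrow\h_c^\bullet(M)$, compatible with $G$ and $F$, where
\[
M=\{(v,\xi)\in V\times\A^c\mid \xi_0D_0(v)+\dots+\xi_{c-1}D_{c-1}(v)+D_c(v)=1\}
\]
and $G$ acts on $v$ only.
\end{lemma}

\begin{proof}
Let
\[
Y'_d=\Big\{(v,\xi_0,\dots,\xi_c)\ \Big|\ \sum_{i\le c}\xi_iD_i(v)=1\Big\}\Big/\Gm ,
\]
where $\Gm$ acts with weight $1$ on $v$ and $q^i-q^n$ on $\xi_i$. Let $Y'_{d+1}$ be the divisor $\xi_c=0$, and let $X'$ be its complement. By the second part of \eqref{dickson}, $Y'_e\to U_e$ is an affine bundle of rank $n-e$ for $e=d,d+1$.

Applying $\phi$ to the first part of \eqref{dickson} shows that $\xi_i=\phi(F^iv)$ defines a morphism $f:Y_d\to Y'_d$ over $U_d$. It satisfies $f^{-1}(Y'_{d+1})=Y_{d+1}$ as schemes. By (E1), $f^*:\h^\bullet(Y'_e)\to\h^\bullet(Y_e)$ is bijective for $e=d,d+1$. By (E2) and the five lemma, so is $f^*:\h^\bullet(X')\to\h^\bullet(X)$. Both varieties are smooth of dimension $N$, so duality gives $\h_c^\bullet(X)\simeq\h_c^\bullet(X')$.

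Finally, $M$ is the slice $\xi_c=1$. Since $\xi_c$ has weight $-q^c(q^d-1)$, the map $M\to X'$ is finite and surjective, and its fibres are the orbits of $\F_{q^d}^\times\subset\Gm$. Now apply (E3).
\end{proof}

\subsubsection{Proof of Proposition \ref{rank}}

By (E1) we have $A_x=\h_c^{d+x-2}(U_d)(-c)$ and $B_x=\h_c^{d+x}(U_{d+1})(1-c)$. Lemma \ref{arr} shows that $A_x=0$ for $x\le0$, and that
\begin{equation}\label{AB}
A_x=T[x,d-1](1-c-x),\qquad B_x=T[x+1,d](1-c-x)\qquad(0<x<d).
\end{equation}
The three steps below cover all $x>0$.

\medskip
\noindent$\bullet$ \textbf{Step I: $g_x$ is surjective for $x\ge d$.}
\smallskip

Up to a twist, the transpose of $g_x$ is the Gysin map $\h^i(Y_{d+1})\to\h^{i+2}(Y_d)$, with $i=N-x-1\le2c-2$. Let $h$ be the hyperplane class of $\PP(V)$. By Lemma \ref{arr}(ii), the source is zero unless $i=2s\ge0$. In that case the source and target have bases $h^s$ and $h^{s+1}$.

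The equation $\phi(F^cv)$ of $Y_{d+1}$ has weight $q^c-q^n$, so it is a section of the pull-back of $\mathcal O(q^c-q^n)$. The Gysin map therefore sends $h^s$ to $(q^c-q^n)h^{s+1}\ne0$, and is injective.

\medskip
\noindent$\bullet$ \textbf{Step II: $g_x$ is surjective for $c\le x<d$.}
\smallskip

Put $r=x+1$ and $Q=Q_r$. Since $r\le d$, the order of $Q$ is prime to $\ell$. By Lemma \ref{quot}, \eqref{product} and (E3), we have $\h_c^\bullet(M)^Q=\h_c^\bullet(\overline M)$, where $\overline M$ is the variety of $(u,y,\xi)\in\A^r\times\A^{n-r}\times\A^c$ such that
\[
\sum_{i=0}^c u_i\,\Big(D_{c-i}(y)^{q^i}+\sum_{j<c-i}\xi_{i+j}D_j(y)^{q^i}\Big)=1 .
\]
Since $c<r$, the left side is a linear form in the coordinates $u_0,\dots,u_{r-1}$. Reading its coefficients from $i=c$ down to $i=0$, we see that it is zero exactly when $D_0(y)=\dots=D_c(y)=0$. By \eqref{dickson}, this means $\rk y<(n-r)-c=d-r$.

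Thus $\overline M$ is an affine bundle of rank $x$ over $\widehat U_{d-r}(\A^{n-r})\times\A^c$. As $N+x-2(c+x)=d-r$, Lemma \ref{hyper} and (E1) give
\[
\h_c^{N+x}(X)^Q\hookrightarrow\h_c^{N+x}(\overline M)\simeq\h_c^{d-r}\big(\widehat U_{d-r}(\A^{n-r})\big)(-c-x).
\]
By Lemma \ref{arr}(iii), $F$ acts on this space by $q^{c+x}$. By \eqref{AB}, it acts on the submodule $\coker g_x$ of $\h_c^{N+x}(X)$ by $q^{c+x-1}$. Since $q\ne1$ in $k$, we get $(\coker g_x)^Q=0$.

On the other hand, $T[r,d]$ is generated as a $kG$-module by the class of any one rational flag $W_r\subset\dots\subset W_d$. If $W_r=\A^r\times0$, then this flag is fixed by $Q$. So $\coker g_x$ is generated by a $Q$-fixed vector, and is zero.

\medskip
\noindent$\bullet$ \textbf{Step III: $g_x$ is injective for $0<x<d$ and $x\le c$.}
\smallskip

If $x=c$, then $\dim A_x=\dim T[c,d-1]=\dim T[c+1,d]=\dim B_x$, so $g_x$ is bijective by Step II.

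In general, let $V'\subset V$ be a rational subspace of dimension $d+x$, and let $Y_e|_{V'}$ be the part of $Y_e$ over $\PP(V')$. Restricting $\phi$ to $V'$ makes the pair $(Y_d|_{V'},Y_{d+1}|_{V'})$ an affine bundle of rank $c-x$ over the pair $(Y_d,Y_{d+1})$ of the space $V'$, with shifted exponents. By (E1), the restriction map
\[
\h_c^{N+x-1}(Y_d|_{V'})\to\h_c^{N+x-1}(Y_{d+1}|_{V'})
\]
is a twist of the map $g_x$ of $V'$. It is injective by the case just treated.

Let $\alpha\in\ker g_x$, viewed in $\h_c^{d+x-2}(U_d)$. It follows that $\alpha$ restricts to zero on every $U_d\cap\PP(V')$. The closed set $U_d\setminus U_{d+1}$ is the disjoint union of the closed sets $U_d\cap\PP(W)$, with $W$ rational of dimension $d$, and each $W$ lies in some $V'$. So $\alpha$ restricts to zero on $U_d\setminus U_{d+1}$, and lies in the image of
\[
\h_c^{d+x-2}(U_{d+1})\to\h_c^{d+x-2}(U_d).
\]
By Lemma \ref{arr}(i), $F$ acts by $q^{x-2}$ on the source (which is zero if $x=1$) and by $q^{x-1}$ on the target. So this map is zero and $\alpha=0$. This proves Proposition \ref{rank}, and with it Theorem \ref{main}. \qed

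\begin{rem}
Some condition on the order of $q$ is needed when $d<n$. Over $\Zl$, the computation of Step I with $s=0$ embeds $\Zl/(q^d-1)$ in $\h^2(X,\Zl)$. By duality, $\h_c^\bullet(X,\Zl)$ has torsion whenever $m$ divides $d$.
\end{rem}

\section{Cohomology complex of $\X_{n,d}$}

In this section we assume $m>d$ and $m>c$, so that $n<2m$. The statements to be proved are unaffected by a finite extension of $\F_\ell$, so we let $k$ be such an extension which splits $G$.

\subsection{The cohomology lattices}

For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the unipotent character and $S(\lambda)$ the simple module that it labels, with $\chi_{(n)}=1$. In \cite{Gh}, $\nabla_{\Zl}(\lambda)$ denotes the lattice with character $\chi_\lambda$ whose reduction has socle $S(\lambda)$. We quote two results.

First, by \cite{Du1,BDR}, the non-zero groups $\h_c^{N+x}(X,\Ql)$ are irreducible. Their characters $\chi_{\lambda_x}$ and the eigenvalues of $F$ are as follows:
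\begin{equation}\label{char0}
\begin{array}{c|c|c}
x&\lambda_x&F\\\hline
0\le x<\min(c,d)&(c,\,x+1,\,1^{d-1-x})&q^{c+x-1}\\
c\le x\le d-2&(x+1,\,c+1,\,1^{d-2-x})&q^{c+x}\\
x=N&(n)&q^N
\end{array}
\end{equation}

Second, if $m\le n$, the Brauer tree of the principal block is a line \cite{FS}. Its vertices are unipotent characters $\chi_1=1,\chi_2,\dots,\chi_m$, followed by the exceptional vertex. The edge $S_j$ following $\chi_j$ is labelled by the same partition as $\chi_j$. Let $P_j$ be its projective cover. By \cite{Gr}, the terms of the minimal projective resolution of $k$ in homological degrees $0,\dots,2m-1$ are
\begin{equation}\label{walk}
P_1,\ P_2,\ \dots,\ P_m,\ P_m,\ \dots,\ P_2,\ P_1 .
\end{equation}
Moreover, for $0<j<m$ the syzygy $\Omega^{m+j}k$ has length two, with head $S_{m-j}$ and socle $S_{m-j+1}$.

\begin{lemma}\label{perfect}
The complex $\rgc(X,k)$ is perfect over $kG$.
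\end{lemma}

\begin{proof}
It suffices that the stabilisers of points have order prime to $\ell$ \cite[Corollary 2.3]{Du2}. Let $g$ be an $\ell$-element fixing $([v],\ker\phi)\in X$, with $gv=\theta v$. Since $\phi(F^cv)$ and $\phi(F^nv)$ are non-zero, we have $\theta^{q^c}=\theta^{q^n}$, and hence $\theta=1$. So $g$ fixes pointwise a rational subspace of dimension $d$. The pointwise stabiliser of that subspace has order $q^{cd}|\GL_c(q)|$, which is prime to $\ell$. Hence $g=1$.
\end{proof}

The next proof follows the method of \cite{Gh}.

\begin{thm}\label{lattices}
For each $x$ in \eqref{char0}, we have $\h_c^{N+x}(\X_{n,d},\Zl)\simeq\nabla_{\Zl}(\lambda_x)$, with $F$ acting by the scalar listed there. The other cohomology groups vanish.
\end{thm}

\begin{proof}
By Theorem \ref{main}, these groups are lattices with reductions $\h_c^{N+x}(X,\F_\ell)$, so only the socles remain to be found. There is nothing to prove for characters of defect zero. By the hook formula, $\chi_\lambda$ has defect zero exactly when no hook length of $\lambda$ is divisible by $m$. In the first two rows of \eqref{char0} all hook lengths are at most $\max(c,d)$, except for one hook of length $n-x$ in the first row. So we may assume $m\le n$, and then positive defect occurs exactly for $x=n-m$ and $x=N$. For $x=N$ the module is trivial.

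Let $C$ be the summand of $\rgc(X,k)[2N]$ lying in the blocks of positive defect. Its cohomology is $k$ in degree $0$ and $Z=\h_c^{N+n-m}(X,k)$ in degree $1-m-c$. By Lemma \ref{perfect}, we can take $C$ to be a bounded complex of projective modules with no contractible summand. Since projective modules are injective, $C$ lies in degrees $1-m-c,\dots,0$. It is thus the beginning of a projective resolution of $k$, with kernel $Z$ at its left end.

A non-zero projective summand of $Z$ would lift to a summand of a lattice whose character is irreducible of positive defect, which is impossible. Hence $C$ consists of the first $m+c$ terms of the minimal resolution, and $Z\simeq\Omega^{m+c}k$. The composition factors of $Z$ now show that $\chi_{\lambda_{n-m}}=\chi_{m-c+1}$. So the socle $S_{m-c+1}$ of $Z$ is $S(\lambda_{n-m})$.
\end{proof}

\subsection{Self-orthogonality}

\begin{thm}\label{tilting}
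The complex $R=\rgc(\X_{n,d},\F_\ell)$ is partial-tilting: it is perfect, and $\Hom_{D^b(\F_\ell G)}(R,R[i])=0$ for all $i\ne0$.
\end{thm}

\begin{proof}
Each block of defect zero meets the cohomology in at most one degree. So we may assume $m\le n$, and it suffices to treat the complex $C$ above. There is a distinguished triangle
\[
Z[m+c-1]\to C\to k\rightsquigarrow .
\]
Let $i>0$. Then $\Hom(C,Z[m+c-1+i])=0$, because $C$ is a complex of projective modules with no term in degree $1-m-c-i$. Also $\Hom(C,k[i])=0$: since $m+c<2m$, \eqref{walk} shows that $P_1$ occurs in $C$ only in degree $0$. Hence $\Hom(C,C[i])=0$.

As $kG$ is symmetric and $C$ is perfect, $\Hom(C,C[-i])$ is dual to $\Hom(C,C[i])$, and so it vanishes too.
\end{proof}

\end{document}
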